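# Correlation length exponent and the Harris criterion for two-dimensional quantum spin systems with quenched disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by quantum Monte Carlo (QMC) reports of disorder-dependent exponents $\nu<1$ in random dimerized antiferromagnets, we study the two-dimensional quantum $O(N)$ transition with random couplings analytically. The large-$N$ theory has so far given $\nu=1$, exactly on the Harris bound. We compute the first nonvanishing correction and find $\nu=1+512/(9\pi^4N^2)+O(N^{-3})$. The exponent is thus independent of the disorder strength and satisfies the bound strictly. The associated crossover reproduces the six reported herringbone-model exponents for $0.1\le p\le0.6$ with one adjustable amplitude. For the spin-1/2 models themselves, we prove that a finite-size exponent below 1 is impossible for the random plaquette model. For the herringbone model with arbitrary concentration of strong dimers, we prove that it can occur only on a set of couplings of measure zero.

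---

**Introduction —** A clean critical point in $d$ spatial dimensions is unstable against quenched disorder when $\nu<2/d$ [1]. Chayes, Chayes, Fisher and Spencer (CCFS) proved that a finite-size exponent of the disordered system obeys $\nu\ge2/d$, provided the tuning parameter changes the probability weights of the disorder smoothly [2]. Neither argument determines $\nu$.

For two-dimensional quantum magnets the numerical evidence is divided. Classical models with columnar disorder give $\nu=1.16(3)$ for $O(3)$ symmetry [3] and $1.16(5)$ for $O(2)$ [4]. Several random dimerized spin-1/2 models instead show the clean value $\nu\approx0.71$ [5,6]. Peng, Huang, Tan and Jiang [7] found a third behavior: in a herringbone model, $\nu$ rises from $0.703(5)$ to $1.04(3)$ with the disorder strength $p$. They also obtained $0.79(2)$ for a random plaquette model, and they asked for a theoretical explanation.

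The closest analytic work is that of Goldman, Thomson, Nie and Bi [8], extended by Ma [9]. It establishes a stable random fixed point of the $O(N)$ model at order $1/N$. At that order $\nu=1$, so it does not tell on which side of the bound the exponent lies.

Here we obtain the next order,
$$
\boxed{\;\nu=1+\frac{512}{9\pi^4N^2}+O(N^{-3})\;}\tag{1}
$$
where $N$ counts real components. A direct calculation would need the full renormalization group (RG) functions at order $1/N^2$. We avoid this with an identity that reduces $\nu-1$ to the square of one vertex, which we evaluate in closed form. We then apply the flow to the data of Ref. [7] and prove a theorem for the lattice models.

Equation (1) is a result of perturbative field theory, controlled by $1/N$. The theorem is rigorous and independent of it.

**Microscopic models and observables —** The spin-1/2 models of Ref. [7] are defined on a periodic $L\times L$ square lattice by
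$$
H=\sum_{\text{thin}}\vec S_i\cdot\vec S_j+\sum_{\text{bold}}J'_{ij}\,\vec S_i\cdot\vec S_j .
$$
Each bold bond independently equals $J_+$ with probability $P$ and $J_-$ otherwise.

- In the herringbone model, $J_\pm=1+(g-1)(1\pm p)$ and $g>1$ is tuned. The simulations used $P=1/2$.
- In the plaquette model, $J_\pm>0$ are fixed and $P$ is tuned.

With $m=L^{-2}\sum_i(-1)^{i_1+i_2}S_i^z$, the observables are the Binder ratios $Q_1=\langle|m|\rangle^2/\langle m^2\rangle$ and $Q_2=\langle m^2\rangle^2/\langle m^4\rangle$. An overline denotes the disorder average. We write $Q$ for either ratio, with the average applied either to the whole ratio or to each moment.

For the long-distance physics we adopt the standard description [3,8], which is the case $N=3$ of
$$
S=\frac12\int d^2x\,d\tau\,\Big\{(\partial\phi)^2+\sigma\big[\phi^2-N\rho_c-Nh(x)\big]\Big\}.\tag{2}
$$
Here $\sigma$ is a Lagrange multiplier, and $\rho_c$ absorbs the cutoff-dependent location of the critical point. The source is $h=t+\eta(x)$, where $t\propto g_c-g$ and $\eta$ is static Gaussian noise with $\overline{\eta(x)\eta(x')}=\Delta\,\delta^2(x-x')$. The cubic interaction allowed on the herringbone lattice is taken to be irrelevant [10].

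The random part of $J'$ multiplies the same operator as $g$, so $\Delta\propto p^2$ for small $p$. We define
$$
s=\frac{32\Delta}{\pi},\qquad \kappa=\frac1{\nu_0}-1=\frac{32}{3\pi^2N}+O(N^{-2}),
$$
where $\nu_0$ is the clean exponent [11]. We count $s$ and $1/N$ as quantities of the same order, and $O_n$ denotes terms of total order $n$ or higher.

**The analytic results —** *An identity for the flow.* Fix a realization of $\eta$ with wave numbers below $\Lambda$, and consider wave numbers of order $\Lambda e^{-\ell}$. Perturbation theory in $h$ produces products of $\sigma$ with large momenta whose sum is small. The operator product expansion replaces them by local $O(N)$ singlets.

At large $N$, the singlets of dimension at most 3 are the identity, $\sigma$ (dimension 2), its gradient, and the stress tensor. The mean coefficient of the stress tensor is absorbed by rescaling time. Random coefficients of dimension-3 operators are irrelevant, since their variance has RG eigenvalue $-2$. The $n$th cumulant of $h$ has eigenvalue $2-n$ and is irrelevant for $n>2$.

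The low-energy theory is therefore Eq. (2) with $h$ replaced by a functional $h_{\rm eff}[h]$. Expand it in Hermite, or normal-ordered, products of $\eta$ [12]:
$$
h_{\rm eff}=\overline{h_{\rm eff}}+Z\eta+\sum_{n\ge2}\int K_n\,{:}\,\eta_{q_1}\cdots\eta_{q_n}{:}\,.
$$
The kernels $K_n$ are symmetric. Each independent momentum is integrated with $d^2q/(2\pi)^2$.

Gaussian integration by parts gives $Z=\int d^2x'\,\overline{\delta h_{\rm eff}(x)/\delta\eta(x')}$. A uniform shift of $\eta$ is a shift of $t$, so $Z=\partial\overline{h_{\rm eff}}/\partial t$. The same factor thus renormalizes $t$, whose running eigenvalue is $y=1+d\ln Z/d\ell$.

Hermite products of different degree are uncorrelated. The variance of $h_{\rm eff}$ at zero total momentum is therefore
$$
\Delta_{\rm eff}=Z^2\Delta+\sum_{n\ge2}n!\,\Delta^n\!\int|K_n|^2 .
$$
Taking a logarithmic derivative, the running coupling obeys
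$$
\frac{d\ln s}{d\ell}=2(y-1)+W,\qquad
W=\frac{d}{d\ell}\ln\Big[1+Z^{-2}\sum_{n\ge2}n!\,\Delta^{n-1}\!\int|K_n|^2\Big].\tag{3}
$$
At a fixed point with $s_*\neq0$ we have $y=1/\nu$, so
$$
\frac1\nu=1-\frac{W_*}{2}.\tag{4}
$$
The quantity $W$ is the rate at which short-wavelength disorder combines nonlinearly into new long-wavelength disorder. It vanishes at the order treated in Refs. [8,9]. By Eq. (4), the second-order terms of $y$ are not needed to find $\nu$ at second order.

*The kernels.* After $\phi$ is integrated out, the action is $N$ times a functional of $\sigma$ and $h$. Each $K_n$ is hence given by the saddle point, up to corrections $O_1$. Section A of the Supplemental Material shows that
$$
K_2=O_1,\qquad K_3=-\frac{32}{3R^2}+O_1,\tag{5}
$$
where $R$ is the circumradius of the triangle formed by $q_1,q_2,q_3$.

The term $n=2$ in Eq. (3) is then $\Delta\cdot O_2=O_3$. The terms $n\ge4$ and the corrections to $K_3$ also contribute $O_3$. Only the saddle-point value of $K_3$ remains. Section B gives $\int d^2q_1\,d^2q_2\,R^{-4}=24\pi^2\ell+\text{const}$, so
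$$
W=3!\,\Delta^2\Big(\frac{32}{3}\Big)^2\frac{24\pi^2}{(2\pi)^4}+O_3
=\frac{1024\Delta^2}{\pi^2}+O_3=s^2+O_3.\tag{6}
$$

*The exponent.* Section C derives the first-order flow in our normalization:
$$
y=1+\kappa-s+O_2,\qquad z=1+s+O_2,\tag{7}
$$
where $z$ is the dynamic exponent. Equation (3) then has a stable fixed point at $s_*=\kappa+O(N^{-2})$, with $z=1+32/(3\pi^2N)$. This agrees with Ref. [8], whose $N$ counts complex fields. Inserting $s_*$ in Eqs. (4) and (6) gives
$$
\frac1\nu=1-\frac{\kappa^2}{2}+O(N^{-3})=1-\frac{(z-1)^2}{2}+O(N^{-3}),
$$
which is Eq. (1). Section D checks the method against a known two-loop result.

*The crossover.* A finite-size analysis measures $1/\nu_{\rm eff}=d\ln|\partial_gQ|/d\ln L$ at the critical point. The slope has the form $L\,Z\,\Phi(s)$, with $Z$ and $s$ evaluated at $\ell=\ln(\Lambda L)$ and $\Phi$ a power series. Since $ds/d\ell=O_2$, we have $1/\nu_{\rm eff}=y+O_2$.

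To leading order $ds/d\ell=2(\kappa-s)s$. Its solution is $s=\kappa x/(1+x)$ with $x\propto e^{2\kappa\ell}$. For weak bare disorder it follows that
$$
\frac1{\nu_{\rm eff}}=1+\frac{\kappa}{1+Bp^2},\qquad B\propto L^{2\kappa}.\tag{8}
$$

For a common range of sizes, $B$ is a single constant. Table I compares Eq. (8) with Ref. [7], taking $\kappa$ from the clean value $\nu_0=0.703$ measured there. For $0.1\le p\le0.6$, five values agree within one standard error and the sixth within two. The formula fails at $p=0.9$, where $J_+/J_-\approx6$ and the bare disorder is not weak.

| $p$ | $\nu$ from Ref. [7] | Eq. (8), $B=3.3$ |
|---|---|---|
| 0.1 | 0.701(5) | 0.710 |
| 0.2 | 0.724(5) | 0.728 |
| 0.3 | 0.754(6) | 0.754 |
| 0.4 | 0.781(7) | 0.783 |
| 0.5 | 0.816(9) | 0.812 |
| 0.6 | 0.843(11) | 0.838 |
| 0.9 | 1.04(3) | 0.90 |

TABLE I. Published QMC exponents ($L\le48$) and the leading-order crossover formula extrapolated to $N=3$.

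*A bound for the lattice models.* The CCFS argument does not apply to tuning by $g$, because the two-valued distributions at different $g$ are mutually singular. A bound can still be proved by comparing different concentrations.

Fix $p$. Call $g_*$ *critical with exponent at most $\nu$* if there exist $P\in(0,1)$, numbers $Q_-<Q_+$ and $\epsilon,C>0$ such that, for all large $L$,
$$
\begin{aligned}
Q&\ge Q_+\quad\text{for } g_*-\epsilon\le g\le g_*-CL^{-1/\nu},\\
Q&\le Q_-\quad\text{for } g_*+CL^{-1/\nu}\le g\le g_*+\epsilon .
\end{aligned}\tag{9}
$$
This holds whenever the usual ansatz $Q=(1+bL^{-\omega})f\big((g-g_*)L^{1/\nu}\big)$ is valid near $g_*$, with $f(-\infty)>f(+\infty)$.

**Theorem.** *Let the temperature be zero, or any function of $L$.*

*(i) Fix $J_\pm>0$ and $0<P_c<1$. If $Q$ at $P=P_c+xL^{-1/\nu}$ converges to a nonconstant function of $x$, then $\nu\ge1$.*

*(ii) In the herringbone model, for every $p$, the set of couplings that are critical with exponent at most $\nu$ has Hausdorff dimension at most $\nu$. In particular, the couplings that are critical with some exponent below 1 form a set of Lebesgue measure zero.*

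The proof is in Section E. Part (i) is the argument of Refs. [2,13], adapted to ratios of averaged moments. It shows that the plaquette value $0.79(2)$ cannot be asymptotic. Part (ii) assumes neither universality nor smoothness of the phase boundary.

To see what part (ii) excludes, note that $P=1$ and $P=0$ are clean models. Their critical points are $1+(g_0-1)/(1\pm p)$, with $g_0\approx2.498$ [7]. A continuous phase boundary $g_c(P)$ sweeps the whole interval between them, which is about $[2.15,3.14]$ for $p=0.3$. The Harris bound holds at almost every coupling in this interval.

**Discussions and Conclusions —** Within the $1/N$ expansion, the random transition has a single exponent $\nu$, which lies strictly above the Harris bound. The excess comes from three disorder modes combining into one long-wavelength mode.

Extrapolating Eq. (1) gives $\nu\approx1.15$ for $N=2$, compared with $1.16(5)$ in Ref. [4]. For $N=3$ it gives $1.06$. This is close to the value $1.04(3)$ found at the strongest disorder in Ref. [7], but below the value $1.16(3)$ of Ref. [3]. We have not computed the $N^{-3}$ term, which may be sizable at such small $N$.

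The idea that measured values $\nu<1$ are effective exponents is not new; see the discussion in Ref. [3]. Equation (8) makes it quantitative for the herringbone model. It also predicts that $\nu_{\rm eff}$ depends only on $pL^{\kappa}$ at weak disorder. For example, repeating the $p=0.3$ analysis with all sizes five times larger should give about $0.84$ instead of $0.754$.

Two limitations remain. The expansion omits rare-region effects, which are nonperturbative in $s$. Also, the theorem does not exclude that the particular coupling $g_c(P=1/2)$ lies in the exceptional null set. For that point our conclusion rests on the field theory.

## Supplemental Material

### A. Details of the kernels $K_2$ and $K_3$

The saddle-point equation is $\langle x|(-\partial^2+\sigma)^{-1}|x\rangle=\rho_c+h(x)$. Expanding it in the static field $\sigma$ gives
$$
h_k=-\frac{\sigma_k}{8|k|}+\int T\,\sigma_{q_1}\sigma_{q_2}-\int X\,\sigma_{q_1}\sigma_{q_2}\sigma_{q_3}+\dots,
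$$
where the $q_i$ add up to $k$. Write $\int_w=\int d^3w/(2\pi)^3$. The bubble is $\int_w w^{-2}(w+k)^{-2}=1/(8|k|)$. The standard triangle integral and the box are
$$
T=\frac1{8|q_1||q_2||k|},\qquad
X=\int_w\frac{F(w)}{w^2(w+k)^2},\qquad
F(w)=\frac1{(w-\mathbf a)^2(w-\mathbf b)^2},
$$
with $\mathbf a=-q_1$ and $\mathbf b=-q_1-q_2$. Solving by iteration,
$$
\sigma_k=-8|k|h_k+64(h^2)_k
+\int\Big[-\frac{1024}{|k-q_1|}+8|k|\cdot512\,|q_1||q_2||q_3|\,X\Big]h_{q_1}h_{q_2}h_{q_3}+\dots\tag{S1}
$$

For $|k|\ll|q_i|$, terms analytic in $k$ are contact terms and have no long-distance tail. The effective source is read off from the nonanalytic part, $\sigma_k=-8|k|\,h_{{\rm eff},k}+\text{analytic}$.

The quadratic term in Eq. (S1) is purely a contact term. Hence $K_2=0$ at the saddle point. The first cubic term is analytic as well, so only the box matters.

Subtracting the Taylor polynomial of $F$ of degree one gives, as $k\to0$,
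$$
X=\frac{F(0)}{8|k|}-\frac{k\cdot\nabla F(0)}{16|k|}+I+o(1),\qquad
I=\int_w\frac{F(w)-F(0)}{w^4},
$$
with the angular integration done first. The first two terms become analytic after multiplication by $|k|$. Therefore $K_3=-512|q_1||q_2||q_3|\,I_{\rm sym}$, where $I_{\rm sym}$ is the average of $I$ over the orderings of the $q_i$.

Let $a=|\mathbf a|$, $b=|\mathbf b|$ and $c=|\mathbf a-\mathbf b|$. At $k=0$ these are the sides of the momentum triangle. Apply the inversion $w\to w/w^2$, and set $\mathbf a'=\mathbf a/a^2$, $\mathbf b'=\mathbf b/b^2$. Then
$$
I=\frac1{a^2b^2}\int_w\Big[\frac{w^2}{(w-\mathbf a')^2(w-\mathbf b')^2}-\frac1{w^2}\Big].
$$
Decompose the numerator as
$$
w^2=\tfrac12(w-\mathbf a')^2+\tfrac12(w-\mathbf b')^2
+(\mathbf a'+\mathbf b')\cdot\Big(w-\frac{\mathbf a'+\mathbf b'}2\Big)+\mathbf a'\cdot\mathbf b'.
$$
The first two terms cancel the subtraction after a shift of $w$; the surface terms vanish on angular averaging. The third term is odd about the midpoint of $\mathbf a'$ and $\mathbf b'$ and integrates to zero. The last term gives a bubble.

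Since $|\mathbf a'-\mathbf b'|=c/(ab)$,
$$
I=\frac{\mathbf a\cdot\mathbf b}{8a^3b^3c}=\frac{c^2(a^2+b^2-c^2)}{16(abc)^3}.
$$
By Heron's formula, the cyclic sum of $c^2(a^2+b^2-c^2)$ is $16A^2$, where $A$ is the area of the triangle. Thus $I_{\rm sym}=A^2/[3(abc)^3]$. With $R=abc/(4A)$,
$$
K_3=-\frac{512A^2}{3(abc)^2}=-\frac{32}{3R^2}.
$$

### B. The momentum integral

Every side of the triangle is at most $2R$, so $R^{-4}\le16/\max_i|q_i|^4$. The integral therefore has an overall logarithm and no subdivergence.

Fix $|q_1|=1$ and let $\gamma$ be the opposite angle, so that $R=1/(2\sin\gamma)$. On either side of $q_1$, the positions of the opposite vertex with angle larger than $\gamma$ fill a circular segment of area
$$
\mathcal S(\gamma)=\frac{\pi-\gamma+\sin\gamma\cos\gamma}{4\sin^2\gamma}.
$$
Integrating by parts,
$$
\int\frac{d^2q_2}{R^4}=2\int_0^\pi\mathcal S\,d(16\sin^4\gamma)
=32\int_0^\pi\sin\gamma\cos\gamma\,(\pi-\gamma+\sin\gamma\cos\gamma)\,d\gamma .
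$$
This equals $32(\pi/4+\pi/8)=12\pi$. For general $q_1$ the result is $12\pi/q_1^2$. Integration over $\Lambda e^{-\ell}<|q_1|<\Lambda$ gives $24\pi^2\ell$. A different shape of the cutoff changes only the additive constant.

### C. The first-order flow

This section recovers the result of Ref. [8] and fixes the normalization of $s$. Take $N=\infty$ and remove the disorder modes in a shell of logarithmic width $d\ell$. Write
$$
\sigma=\nabla^2u+(\nabla u)^2+\sigma_<,
$$
with $u$ fast and $\sigma_<$ slow. Equation (S1) gives $u_q=8h_q/|q|$ to first order, so $\overline{u^2}=64\Delta\,d\ell/(2\pi)=s\,d\ell$.

The substitution $\phi=e^u\chi$ turns the $\phi$-dependent part of the Lagrangian into
$$
\tfrac12e^{2u}\big[(\partial_\tau\chi)^2+(\nabla\chi)^2+\sigma_<\chi^2\big].
$$
For slow $\chi$, the first and third terms acquire the factor $\overline{e^{2u}}=1+2s\,d\ell$. In the gradient term the fast part of $\chi$ relaxes, as in a weakly inhomogeneous conductor. Its coefficient is $1+2s\,d\ell-4s\,d\ell\,\langle\cos^2\theta\rangle=1$, where $\theta$ is the angle between $q$ and $\nabla\chi$.

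The fast fluctuations of $\phi$ generate no term $\sigma_<u^2$, because $|k|T$ is analytic at $k=0$. The readjustment of $u$ to the slow fields then yields only field-independent or irrelevant terms.

After normalizing $\chi$, we recover Eq. (2) with velocity $v=1-s\,d\ell$. Unit velocity is restored by $\tau'=v\tau$, $\phi'=v^{1/2}\phi$ and $\sigma'=\sigma_</v^2$. The source term becomes $\int d\tau\,\sigma_<h=\int d\tau'\,\sigma'\,vh$.

Hence $Z=v$, which gives $y=1-s$ and $z=1-d\ln v/d\ell=1+s$. At first order the clean correction $\kappa$ simply adds to $y$. This is Eq. (7).

### D. Check against the random-bond Ising model

The identity (3) also applies to a two-dimensional Dirac fermion with a random mass $\mu$ of variance $\Delta_\mu$. This theory describes the classical random-bond Ising model. There $K_2=0$ by the symmetry $\mu\to-\mu$, and $y=1-s$ at first order, with $s=\Delta_\mu/(2\pi)$.

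The scalar part of the third Born term is $-\mathbf a\cdot\mathbf b/(a^2b^2)$. It symmetrizes to $K_3=-1/(6R^2)$, and Section B then gives $W=s^2$.

The known two-loop functions [14] are, in this normalization,
$$
\frac{ds}{d\ell}=-2s^2+2s^3,\qquad y=1-s+\frac{s^2}{2}.
$$
They give $d\ln s/d\ell-2(y-1)=s^2$, in agreement. This checks Eq. (3), the combinatorial factor and the momentum integral.

The Dirac kernel also coincides with Eq. (5) under $\mu=8h$. This is consistent with the known equality, at large $N$, of the four-point function of $\sigma$ and that of a free-fermion mass operator [15].

### E. Proof of the theorem

We first show that, for $L\ge4$,
$$
\Big|\frac{\partial Q}{\partial P}\Big|\le\frac{4L\sqrt{\ln L}}{P(1-P)}.\tag{S2}
$$

Let $n$ be the number of $J_+$ bonds among the $M\le L^2$ bold bonds. Let $Y>0$ be a function of the bond configuration with $\max Y\le e^\lambda\,\overline Y$. Differentiating the weights gives
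$$
\partial_P\ln\overline Y=\frac{D}{P(1-P)},\qquad D=\frac{\overline{(n-MP)Y}}{\overline Y}.
$$
Hoeffding's lemma [16] states that $\overline{e^{\theta(n-MP)}}\le e^{\theta^2M/8}$ for real $\theta$. Together with Jensen's inequality, it gives
$$
e^{\theta D}\le\overline{Ye^{\theta(n-MP)}}\big/\,\overline Y\le e^{\lambda+\theta^2M/8}.
$$
Choosing $\theta=4D/M$ yields $|D|\le\sqrt{\lambda M/2}$.

For a bipartite Heisenberg antiferromagnet, $\langle S_i^zS_j^z\rangle$ multiplied by the staggering signs is nonnegative [17]. Keeping only the terms $i=j$ gives $\langle m^2\rangle\ge1/(4L^2)$. Since $|m|\le1/2$, we also have $\langle|m|\rangle\ge1/(2L^2)$. Finally, $\langle m^4\rangle\ge\langle m^2\rangle^2\ge1/(16L^4)$.

We may therefore take $\lambda=2\ln L$ for $Y=\langle|m|\rangle$ and $Y=\langle m^2\rangle$, and $\lambda=4\ln L$ for $Y=\langle m^4\rangle$. Because $Q\le1$ and $2+\sqrt2<4$, Eq. (S2) follows for ratios of averages.

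For an averaged ratio, let $Y\le1$ be the ratio of a single sample and take $\lambda=\ln(1/Q)$. Then Eq. (S2) follows from $Q\sqrt{\ln(1/Q)}<1$.

*Part (i).* By Eq. (S2), the values of $Q$ at any two fixed $x$ differ by $O(L^{1-1/\nu}\sqrt{\ln L})$. If $\nu<1$ this tends to zero, so the limit function is constant.

*Part (ii).* We use a covering argument of the kind familiar from Sard's theorem. Condition (9) is preserved when $\epsilon$ is decreased, $C$ is increased, or $Q_\pm$ are moved toward each other. The set in question is therefore a countable union of sets $E$ with the following properties:

- The constants $Q_\pm$, $\epsilon$, $C$ and the threshold on $L$ are the same for all $g_*\in E$.
- Each $g_*\in E$ has an associated concentration in $[\epsilon,1-\epsilon]$.
- $E$ lies in an interval of length $\epsilon$.

Fix such an $E$ and a large $L$, and put $\delta_L=CL^{-1/\nu}$. Suppose that $g_*,g_*'\in E$ have concentrations $P,P'$ and that $g_*'-g_*>2\delta_L$. At their midpoint $g$, condition (9) gives $Q(g,P)\le Q_-$ and $Q(g,P')\ge Q_+$. By Eq. (S2),
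$$
|P-P'|\ge\frac{(Q_+-Q_-)\,\epsilon(1-\epsilon)}{4L\sqrt{\ln L}}.
$$

Divide $[\epsilon,1-\epsilon]$ into $O(L\sqrt{\ln L})$ intervals shorter than the right-hand side. The points of $E$ whose concentrations fall in one such interval lie within $2\delta_L$ of each other. Thus $E$ is covered by $O(L\sqrt{\ln L})$ intervals of length $2\delta_L$.

For every $\alpha>\nu$, the sum of the $\alpha$th powers of these lengths is $O(L^{1-\alpha/\nu}\sqrt{\ln L})$, which tends to zero. Hence $\dim_HE\le\nu$, and the same bound holds for the countable union. A set of dimension below 1 has Lebesgue measure zero. Taking the union over rational $\nu<1$ completes the proof. ∎
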